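\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\Hp}{H^{p(\cdot)}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\MP}{M\mathcal P_0}
\newcommand{\Mg}{\mathcal M_N}
\newcommand{\Mr}{M_{\Phi,0}}
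\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Variable Hardy spaces and the doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B30, 42B35}
\keywords{Hardy spaces, variable Lebesgue spaces, doubling, grand maximal
operator, atomic decomposition, Riesz transforms}

\begin{abstract}
We determine all exponents $\pp:\R^n\to(0,\infty]$, bounded away from
zero, for which the variable Hardy space $\Hp$ has the maximal
characterization or the decomposition into bounded atoms. Each property
is equivalent to one doubling condition. This condition allows
$p_+=\infty$, and it holds for some bounded, continuous exponents for
which the Hardy--Littlewood maximal operator is unbounded on
$L^{\pp/p_0}$ for every $p_0>0$. The same characterization is valid for
ball quasi-Banach function spaces. We also show that, among doubling
exponents, the stronger hypothesis of Cruz-Uribe and Wang is necessary
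both for the decomposition into $L^q$ atoms, $q<\infty$, and for the
boundedness of the Riesz transforms.
\end{abstract}

\maketitle

\section{Introduction}

The variable Hardy space $\Hp$ is obtained from the classical space of
Fefferman and Stein~\cite{FS} by measuring the grand maximal function
$\Mg f$ in a variable Lebesgue space: roughly, one asks that
\[ \int_{\R^n}\Mg f(x)^{p(x)}\,dx<\infty. \]
These spaces were introduced independently by Nakai and
Sawano~\cite{NS} and by Cruz-Uribe and Wang~\cite{CW}. Their theory rests
on two theorems. The first says that $\Mg f$ may be replaced by the
radial maximal function $\Mr f$ of a single test function. The second is
the atomic decomposition, which in~\cite{CW} takes the form
\begin{equation}\label{eq:intro-atoms}
\|f\|_{\Hp}\approx\inf\bigg\{\bigg\|\sum_j\lambda_j
\frac{\chi_{B_j}}{\|\chi_{B_j}\|_\pp}\bigg\|_\pp:
f=\sum_j\lambda_ja_j\bigg\}.
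\end{equation}

Cruz-Uribe and Wang proved both theorems for the class $\MP$ of bounded
exponents such that the Hardy--Littlewood maximal operator $M$ is bounded
on $L^{\pp/p_0}$ for some $0<p_0<p_-$. Sawano, Ho, Yang and
Yang~\cite{SHYY} later replaced $\Lp$ by a ball quasi-Banach function
space $X$. Their maximal characterization assumes that $M$ is bounded on
a power of $X$, and their atomic decomposition assumes a vector-valued
maximal inequality and a maximal inequality on an associate space. These
hypotheses are now well understood: see Sawano, Izuki and
Noi~\cite{SIN} for general $X$, and Diening~\cite{Di} and
Lerner~\cite{Le1,Le2} for variable exponents. All of them include the
boundedness of $M$ on some power of the space.

In this paper we show that the two theorems do not need the maximal
operator, and we find exactly what they do need. We call $\pp$
\emph{doubling} if
\begin{equation}\label{eq:D}
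\Big\|\sup_j t_j\chi_{2B_j}\Big\|_\pp\le
C_D\Big\|\sup_j t_j\chi_{B_j}\Big\|_\pp
\end{equation}
for all finite families of balls $B_j$ and numbers $t_j>0$. Our main
result, contained in Theorems~\ref{thm:max} and~\ref{thm:atoms}, is that
for every measurable $\pp:\R^n\to(0,\infty]$ with $p_->0$ the following
are equivalent:
\begin{enumerate}
\item $\pp$ is doubling;
\item $\|\Mg f\|_\pp\approx\|\Mr f\|_\pp$ for all large $N$;
\item \eqref{eq:intro-atoms} holds for bounded atoms with sufficiently
many vanishing moments.
\end{enumerate}
The proofs are based on pointwise inequalities. They use no duality,
extrapolation or vector-valued estimates, and so they apply to general
spaces $X$ as well (Theorem~\ref{thm:lattice}). They also give a finite
atomic decomposition.

We next describe the doubling exponents. When $p_+<\infty$,
condition~\eqref{eq:D} is equivalent to the finiteness of a single
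integral. Given the usual decay at infinity, it holds as soon as the local
log-H\"older condition is satisfied for the special increments
$2^{-m}e_i$. An example is
\[ p(x)=p_\infty+\theta\,\zeta(x)\sum_{k=1}^\infty k^{-5/4}
\cos(2\pi2^kx_1), \]
where $\zeta$ is a cut-off function and $\theta>0$ is small. This exponent
is not in $\MP$. Hence the results of~\cite{CW,NS,SHYY} do not apply to
it, and our theorems are strictly more general even for bounded,
continuous exponents.

Finally, we consider the remaining results of~\cite{CW}: the decomposition
into $L^q$ atoms, $q<\infty$, and the boundedness of singular integrals.
For these we prove a converse: a doubling exponent for which either one
holds must belong to $\MP$ (Theorem~\ref{thm:converse}).

The paper is arranged as follows. Section~\ref{sec:prelim} collects facts
about variable Lebesgue spaces and the doubling condition. We prove that
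doubling implies the maximal characterization in Section~\ref{sec:max},
and that it implies the atomic decomposition in Section~\ref{sec:atoms}.
Both converses are proved in Section~\ref{sec:nec}. The integral test and
the example are in Section~\ref{sec:exponents}, and
Section~\ref{sec:sio} treats $L^q$ atoms and singular integrals.

\begin{remark}
Our model is the work of Str\"omberg and Torchinsky~\cite{ST}, who
developed weighted Hardy spaces for doubling weights that need not be in
$A_\infty$. For the norm of $L^p(w)$, condition~\eqref{eq:D} amounts to
the doubling of $w$, so in that case its sufficiency belongs to their
theory. We are not aware of an earlier version for variable exponents or
general function spaces, nor of earlier proofs of the converses in these
settings. The techniques that we have borrowed are credited where they
are used.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

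Balls are open. We write $B_j=B(x_j,r_j)$, and $\kappa B$ denotes the
concentric dilate of $B$. Given a measurable function
$\pp:\R^n\to(0,\infty]$, let $p_-=\essinf p$ and $p_+=\esssup p$. Let $\E$
be the set of such functions with $p_->0$, and for $\pp\in\E$ put
$\nu=\min(p_-,1)$. Define
\[ \rho(f)=\int_{\R^n}|f(x)|^{p(x)}\,dx,\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho(f/\lambda)\le1\}, \]
where $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. The space
$\Lp$ consists of the functions with $\|f\|_\pp<\infty$. The following
facts are standard when $p_-\ge1$ (see~\cite{CF,DHHR}), and the general
case follows from the identity $\|f\|_\pp^r=\||f|^r\|_{\pp/r}$. We often
use them without comment.

\begin{lemma}\label{lem:basic}
Let $\pp\in\E$.
\begin{enumerate}
\item If $|f|\le|g|$ a.e., then $\|f\|_\pp\le\|g\|_\pp$. If
$0\le f_k\uparrow f$ a.e., then $\|f_k\|_\pp\uparrow\|f\|_\pp$. Functions
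in $\Lp$ are finite a.e.
\item $\|\sum_k|f_k|\|_\pp^\nu\le\sum_k\|f_k\|_\pp^\nu$.
\item $(1+|x|)^{-T}\in\Lp$ if $T>n/\nu$.
\item $\|f\|_\pp\le1$ if and only if $\rho(f)\le1$. Moreover,
$\|f\|_\pp\le\max(1,\rho(f))^{1/\nu}$ and
$\|\chi_E\|_\pp\ge\min(1,|E|)^{1/\nu}$.
\item If $p_+<\infty$, then $\rho(f)\le\max(1,\|f\|_\pp)^{p_+}$, and
$\|f\|_\pp\le\rho(f)^{1/p_+}$ whenever $\rho(f)\le1$.
\end{enumerate}
\end{lemma}

Let $M$ be the Hardy--Littlewood maximal operator over cubes, and let
$M_rg=M(|g|^r)^{1/r}$. As in~\cite{CW}, we write $\pp\in\MP$ if
$0<p_-\le p_+<\infty$ and $M_r$ is bounded on $\Lp$ for some $0<r<p_-$.

\subsection{The doubling condition}

\begin{definition}
Given $\pp\in\E$, we say $\pp\in\D$ if there is a constant $C_D\ge1$ such
that~\eqref{eq:D} holds for every finite family $\{(t_j,B_j)\}$ of
positive numbers and balls. We then put $T_0=\log_2C_D$.
\end{definition}

By Lemma~\ref{lem:basic}(1), inequality~\eqref{eq:D} extends to countable
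families. Since
\[ \sup_jt_j\chi_{2B_j}\le C(n,r)\,M_r\Big(\sup_jt_j\chi_{B_j}\Big), \]
we have $\pp\in\D$ whenever some $M_r$ is bounded on $\Lp$. In particular,
$\MP\subset\D$.

Our substitute for $M_r$ is the operator
\[ \m_Tg(x)=\sup_{y\in\R^n,\ s>0}\Big(1+\frac{|x-y|}{s}\Big)^{-T}
\essinf_{B(y,s)}|g|. \]

\begin{lemma}\label{lem:mT}
If $\pp\in\D$ and $T>T_0$, then $\|\m_Tg\|_\pp\le C\|g\|_\pp$.
\end{lemma}

\begin{proof}
Let $g\in\Lp$, $t_B=\essinf_B|g|$, and $g_k=\sup_Bt_B\chi_{2^kB}$, where
the supremum is over all balls. By Lindel\"of's theorem, applied to the
sets $\{g_k>\lambda\}$ with $\lambda$ rational, a countable family of
balls gives the same supremum. For that family $\sup t_B\chi_B\le|g|$
a.e., so $\|g_k\|_\pp\le2^{kT_0}\|g\|_\pp$. Since
$\m_Tg\le\sum_{k\ge0}2^{-(k-1)T}g_k$, the result follows from
Lemma~\ref{lem:basic}(2).
\end{proof}

We say that a finite family $\{(t_j,B_j)\}$ is \emph{layered} if, for each
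$k\in\Z$, the balls $B_j$ with $2^k\le t_j<2^{k+1}$ are pairwise disjoint.
Summing a geometric series, we see that a layered family satisfies
\begin{equation}\label{eq:layered}
\sum_jt_j^s\chi_{B_j}(x)\le c(s)\sup_jt_j^s\chi_{B_j}(x),\qquad
c(s)=1+\frac1{1-2^{-s}},\quad s>0.
\end{equation}
Note that $c(s)$ is decreasing and $c(1)=3$.

\begin{lemma}\label{lem:select}
Every finite family $\{(t_j,B_j)\}_{j\in I}$ has a layered subfamily,
indexed by $J\subset I$, such that for all $\kappa\ge1$,
\[ \sup_{j\in I}t_j\chi_{\kappa B_j}\le
2\sup_{j\in J}t_j\chi_{(\kappa+2)B_j}. \]
\end{lemma}

\begin{proof}
For each $k$, apply the Vitali selection to the balls with
$2^k\le t_j<2^{k+1}$. Each $B_i$ then meets a selected ball $B_j$ with
$r_i\le r_j$ and $t_i\le2t_j$, and so $\kappa B_i\subset(\kappa+2)B_j$.
\end{proof}

\section{The maximal characterization}\label{sec:max}

For $N\ge1$, let $\Ss_N$ be the set of Schwartz functions $\Psi$ such that
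$|x^\alpha\partial^\beta\Psi(x)|\le1$ whenever $|\alpha|,|\beta|\le N$.
Write $\Phi_t(x)=t^{-n}\Phi(x/t)$. For $f\in\Ss'$ the radial and grand
maximal functions are
\[ \Mr f(x)=\sup_{t>0}|f*\Phi_t(x)|,\qquad
\Mg f(x)=\sup_{\Psi\in\Ss_N}M_{\Psi,0}f(x). \]
Both are lower semicontinuous, and $\Mg f$ decreases as $N$ increases.
Translating the test function, we get for each $\Psi\in\Ss$ and $a\ge0$
that
\begin{equation}\label{eq:cone}
|f*\Psi_t(y)|\le C(\Psi,N,a)\,\Mg f(x),\qquad|x-y|\le at.
\end{equation}
A distribution $f$ is bounded if $f*\Psi\in L^\infty$ for all
$\Psi\in\Ss$. In that case we put
$\mathcal Nf(x)=\sup_{|x-y|<t}|f*P_t(y)|$, where $P$ is the Poisson
kernel.

\begin{theorem}\label{thm:max}
Given $\pp\in\E$ and $\Phi\in\Ss$ with $\int\Phi\,dx\ne0$, the following
are equivalent:
\begin{enumerate}
\item $\pp\in\D$;
\item there exist $N$ and $C$ such that
$\|\Mg f\|_\pp\le C\|\Mr f\|_\pp$ for all $f\in\Ss'$.
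\end{enumerate}
If they hold, there exists $N_0=N_0(n,T_0)$ such that
$\|\Mg f\|_\pp\approx\|\Mr f\|_\pp$ for every $N\ge N_0$. These quantities
are finite if and only if $f$ is a bounded distribution and
$\mathcal Nf\in\Lp$, and they are then comparable to
$\|\mathcal Nf\|_\pp$.
\end{theorem}

\begin{definition}
Given $\pp\in\D$ and $N\ge N_0$, the space $\Hp$ consists of all
$f\in\Ss'$ with $\|f\|_{\Hp}=\|\Mg f\|_\pp<\infty$.
\end{definition}

By Theorem~\ref{thm:max}, different values of $N\ge N_0$ give equivalent
quasi-norms. The implication $(2)\Rightarrow(1)$ is proved in
Section~\ref{sec:nec}. The other assertions follow from a pointwise
estimate.

\begin{prop}\label{prop:pointwise}
Given $T>0$, there exists $N=N(n,T)$ such that for every $\Phi\in\Ss$ with
$\int\Phi\,dx\ne0$, every $f\in\Ss'$ and every $x\in\R^n$,
\[ \Mg f(x)\le C(n,T,\Phi)\,\m_T(\Mr f)(x). \]
\end{prop}

Pointwise estimates of this kind with $M_r$ in place of $\m_T$ go back to
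Uchiyama~\cite{Uc}. Our proof uses the gradient and truncation arguments
of Fefferman and Stein~\cite{FS}. It needs the following standard lemma;
see~\cite[Chapter~III, \S1.3, Lemma~2]{St} and its proof.

\begin{lemma}\label{lem:stein}
Given $A>0$, there exists $N(A)=N(n,A)$ with the following property. If
$\Phi\in\Ss$ and $\int\Phi\,dx\ne0$, then every $\Psi\in\Ss_{N(A)}$ can be
written as $\Psi=\sum_{k\ge0}\Theta^k*\Phi_{2^{-k}}$, with convergence in
$\Ss$, where $\Theta^k\in\Ss$ and
\[ \sum_{k\ge0}2^{kA}\int_{\R^n}(1+|z|)^A|\Theta^k(z)|\,dz\le
C(n,A,\Phi). \]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
We may assume that $x=0$ and that $\mu=\m_T(\Mr f)(0)$ is finite. Let
$u(y,t)=f*\Phi_t(y)$. For $L\ge0$ and $0<\epsilon\le1$, define
\[ w(y,t)=\Big(1+\frac{|y|}t\Big)^T
\big(1+\epsilon(t+t^{-1}+|y|)\big)^L,\qquad
\Lambda=\sup_{y,t}\frac{|u(y,t)|}{w(y,t)}. \]
Let $A=T+L$. Estimating the two factors of $w$ separately, we get
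\begin{equation}\label{eq:w}
w(y-tz,st)\le s^{-A}(1+|z|)^Aw(y,t),\qquad z\in\R^n,\ 0<s\le1.
\end{equation}
We claim that
\begin{equation}\label{eq:apriori}
\Lambda<\infty\quad\Longrightarrow\quad\Lambda\le C(n,T,L,\Phi)\,\mu.
\end{equation}

Suppose $0<\Lambda<\infty$. By Lemma~\ref{lem:stein} and~\eqref{eq:w}, for
every $\Psi\in\Ss_{N(A)}$,
\begin{equation}\label{eq:Psi}
|f*\Psi_t(y)|\le\sum_{k\ge0}\int_{\R^n}|\Theta^k(z)|\,
|u(y-tz,2^{-k}t)|\,dz\le C\Lambda w(y,t).
\end{equation}
If we apply this to multiples of the first derivatives of $\Phi$, we get
$t|\nabla_yu(y,t)|\le C_1\Lambda w(y,t)$ for all $(y,t)$, where
$C_1=C_1(n,A,\Phi)\ge1$. Now fix $(y,t)$ such that
$|u(y,t)|\ge\Lambda w(y,t)/2$, and let $c=2^{-A-2}/C_1$.
By~\eqref{eq:w}, $w(\cdot,t)\le2^Aw(y,t)$ on $B(y,t)$. Hence, by the mean
value theorem, for every $y'\in B(y,ct)$,
\[ \Mr f(y')\ge|u(y',t)|\ge\tfrac14\Lambda w(y,t)\ge
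\tfrac14\Lambda(1+|y|/t)^T. \]
Using the ball $B(y,ct)$ in the definition of $\m_T$, we get
$\mu\ge c^T\Lambda/4$. This proves~\eqref{eq:apriori}.

Since $f$ is tempered, there exists $L=L(f)$ such that
$|u(y,t)|\le C(f,\Phi)(1+t+t^{-1}+|y|)^L$. For this $L$, $\Lambda$ is
finite for every $\epsilon$. The constant in~\eqref{eq:apriori} does not
depend on $\epsilon$, so we may let $\epsilon\to0$; this shows that
$\Lambda$ is finite when $L=0$. We now apply~\eqref{eq:apriori}
and~\eqref{eq:Psi} with $L=0$, where the constants no longer depend on
$f$. Since $w(0,t)=1$ in this case, we get
$\mathcal M_{N(T)}f(0)\le C\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}: sufficiency]
Let $\pp\in\D$ and $T=T_0+1$, and let $N_0$ be given by
Proposition~\ref{prop:pointwise}. For $N\ge N_0$, that proposition and
Lemma~\ref{lem:mT} give $\|\Mg f\|_\pp\le C\|\Mr f\|_\pp$. The reverse
inequality follows from~\eqref{eq:cone}.

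If $\Mg f\in\Lp$ and $\Psi\in\Ss$, then by~\eqref{eq:cone},
$|f*\Psi(y)|\,\|\chi_{B(y,1)}\|_\pp\le C\|\Mg f\|_\pp$. By
Lemma~\ref{lem:basic}(4), $f$ is a bounded distribution. For bounded
distributions we have the pointwise inequalities
$M_{\Phi^0,0}f\le C\mathcal Nf\le C\Mg f$, where $\Phi^0$ is a fixed
Schwartz function with integral $1$; see~\cite[pp.~98--99]{St}. The
assertions about $\mathcal N$ follow by applying the first part of the
proof to $\Phi^0$.
\end{proof}

\section{The atomic decomposition: $(\pp,\infty)$ atoms}\label{sec:atoms}

\begin{definition}
Let $\pp\in\E$, $1<q\le\infty$, and let $d\ge0$ be an integer. A function
$a$ is a $(\pp,q)$ atom of order $d$ on the ball $B$ if it vanishes
outside $B$,
\[ \|a\|_q\le|B|^{1/q}\|\chi_B\|_\pp^{-1},\qquad\text{and}\qquad
\int a(x)x^\alpha\,dx=0,\quad|\alpha|\le d. \]
Given $\pp\in\D$, we call $d$ \emph{admissible} if
$d\ge\lfloor T_0\rfloor$, or if $d\ge\lfloor n(1/r-1)\rfloor$ for some
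$0<r\le1$ such that $M_r$ is bounded on $\Lp$.
\end{definition}

\begin{theorem}\label{thm:atoms}
Let $\pp\in\D$ and let $d$ be admissible. A distribution $f$ belongs to
$\Hp$ if and only if $f=\sum_j\lambda_ja_j$ in $\Ss'$, where
$\lambda_j\ge0$, each $a_j$ is a $(\pp,\infty)$ atom of order $d$ on a
ball $B_j$, and $\sum_j\lambda_j\chi_{B_j}/\|\chi_{B_j}\|_\pp\in\Lp$. The
equivalence~\eqref{eq:intro-atoms} holds, and if $p_+<\infty$ the series
converges in $\Hp$.

Conversely, let $\pp\in\E$, and suppose that for some $N$ and $d$,
\begin{equation}\label{eq:synthesis}
\Big\|\Mg\Big(\sum_j\lambda_ja_j\Big)\Big\|_\pp\le
C\bigg\|\sum_j\lambda_j\frac{\chi_{B_j}}{\|\chi_{B_j}\|_\pp}\bigg\|_\pp
\end{equation}
for all finite sums of $(\pp,\infty)$ atoms of order $d$. Then $\pp\in\D$.
\end{theorem}

\begin{remark}
For $\pp\in\MP$ and $p_0\le1$, the second alternative in the definition of
admissibility gives the number of vanishing moments used in~\cite{CW}. If
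$p_0>1$, then $M$ is bounded on $\Lp$ and~\eqref{eq:synthesis} holds with
no moment conditions. Thus Theorem~\ref{thm:atoms}
contains~\cite[Theorem~6.3]{CW}. We do not claim that our range of $d$ is
optimal for every exponent.
\end{remark}

It is convenient to normalize atoms without reference to $\pp$. A
\emph{unit atom} of order $d$ on $B$ is a function $b$ that vanishes
outside $B$, satisfies $|b|\le1$, and has vanishing moments up to order
$d$. Thus $\lambda_ja_j=t_jb_j$, where $t_j=\lambda_j/\|\chi_{B_j}\|_\pp$
and $b_j$ is a unit atom. Given a countable family $\{(t_j,B_j)\}$,
$s>0$ and $\tau\ge0$, define
\begin{gather*}
G=\sum_jt_j\chi_{B_j},\qquad G_s=\sum_{j:\,r_j\ge s}t_j\chi_{B_j},\qquad
U_\tau(x)=\sup_jt_j\Big(1+\frac{|x-x_j|}{r_j}\Big)^{-\tau},\\
G^*_\tau(x)=\sup_{0<s\le R}\Big(\frac sR\Big)^\tau\frac1{R^n}
\int_{B(x,R)}G_s(y)\,dy.
\end{gather*}

We will deduce the first half of Theorem~\ref{thm:atoms} from three
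lemmas, and then prove them. The first two do not involve the exponent.

\begin{lemma}\label{lem:sum}
Let $0\le\tau<d+1$ and $N\ge n+d+1$. Then for all $\Psi\in\Ss_N$, $t>0$
and $x\in\R^n$,
\[ \sum_jt_j\sup_b|b*\Psi_t(x)|\le C(n,d,\tau,N)\,G^*_\tau(x), \]
where the $j$th supremum is over all unit atoms $b$ of order $d$ on $B_j$.
\end{lemma}

\begin{lemma}\label{lem:Gstar}
The following inequalities hold pointwise, with constants that do not
depend on the family:
\begin{enumerate}
\item $G^*_\tau\le C\,\m_\tau G$ for $\tau>0$;
\item $G^*_{n/r-n}\le C\,M_rG$ for $0<r\le1$;
\item $G^*_\tau\le C\,U_\tau$ if the family is layered.
\end{enumerate}
\end{lemma}

We record a consequence. Let $\pp\in\D$ and let $d$ be admissible. By
Lemmas~\ref{lem:Gstar} and~\ref{lem:mT} there exists $\tau<d+1$ such that
$\|G_\tau^*\|_\pp\le C\|G\|_\pp$ for every family. If $G\in\Lp$, fix a
point $x$ with $G^*_\tau(x)<\infty$, and apply Lemma~\ref{lem:sum} with
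$t=1$ to a multiple of $\varphi(x-\cdot)$. We get a continuous seminorm
$\|\cdot\|_*$ on $\Ss$ such that
\begin{equation}\label{eq:absolute}
\sum_jt_j\sup_b|\langle b,\varphi\rangle|\le\|\varphi\|_*,
\qquad\varphi\in\Ss.
\end{equation}

\begin{lemma}\label{lem:decomp}
Let $\pp\in\D$, let $d$ be admissible, and let $N\ge N_0$. If $f\in\Hp$,
then $f=\sum_jt_jb_j$ in $\Ss'$, where $b_j$ is a unit atom of order $d$
on $B_j$ and
\[ \sum_jt_j\chi_{B_j}(x)\le C(n,d,N)\,\Mg f(x),\qquad x\in\R^n. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}: sufficiency]
By Theorem~\ref{thm:max} we may take $N\ge\max(N_0,n+d+1)$. Suppose
$G\in\Lp$. By~\eqref{eq:absolute}, the series $\sum t_jb_j$ converges
unconditionally in $\Ss'$ to a distribution $f$. By Lemma~\ref{lem:sum},
$\Mg f\le CG^*_\tau$, and so $\|f\|_{\Hp}\le C\|G\|_\pp$. If
$p_+<\infty$, we apply this inequality to the tails of the series; by
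dominated convergence and Lemma~\ref{lem:basic}(5), they tend to $0$ in
$\Hp$. The existence of a decomposition, and the other inequality
in~\eqref{eq:intro-atoms}, follow from Lemma~\ref{lem:decomp}.
\end{proof}

\subsection{Sums of atoms}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $\omega(y)=t^{-n}(1+|x-y|/t)^{-N}$, and let $b$ be a unit atom on
$B_j$. If $r_j\ge t$, then $|b*\Psi_t(x)|\le C\int_{B_j}\omega\,dy$. If
$2^{-k}t\le r_j<2^{1-k}t$ with $k\ge1$, we subtract from $\Psi_t(x-\cdot)$
its Taylor polynomial of degree $d$ at $x_j$. Since
$\omega\approx\omega(x_j)$ on $B_j$, this gives
$|b*\Psi_t(x)|\le C2^{-k(d+1)}\int_{B_j}\omega\,dy$. Therefore the sum is
at most
\begin{align*}
C\sum_{k\ge0}2^{-k(d+1)}\int_{\R^n}G_{2^{-k}t}\,\omega\,dy
&\le C\sum_{k,i\ge0}2^{-k(d+1)}2^{-i(N-n)}\frac1{(2^it)^n}
\int_{B(x,2^it)}G_{2^{-k}t}\,dy\\
&\le C\,G_\tau^*(x)\sum_{k,i\ge0}2^{-k(d+1-\tau)}2^{-i(N-n-\tau)}.
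\end{align*}
The last series converges because $\tau<d+1\le N-n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Gstar}]
Fix $x$ and $0<s\le R$. Partition $\R^n$ into a grid of cubes $Q$ of
diameter $s/2$, and let $\gamma_Q=\inf_QG$. If $y\in B_j$ and $r_j\ge s$,
then $B_j$ contains a ball of radius $s$ that contains $y$. Hence $B_j$
contains a grid cube $Q\subset B(y,2s)$. The sum of the $t_j$ over all
balls containing a given cube $Q$ is at most $\gamma_Q$. Therefore
$G_s(y)\le\sum_{Q\subset B(y,2s)}\gamma_Q$, and if we integrate in $y$ we
get
\begin{equation}\label{eq:grid}
\frac1{R^n}\int_{B(x,R)}G_s\,dy\le
C\Big(\frac sR\Big)^n\sum_{Q\subset B(x,3R)}\gamma_Q.
\end{equation}
This sum has at most $C(R/s)^n$ terms. Using the ball inscribed in $Q$, we
see that each term is at most $C(R/s)^\tau\m_\tau G(x)$. This proves (1).
To prove (2), combine~\eqref{eq:grid} with
\[ \sum_{Q\subset B(x,3R)}\gamma_Q
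\le\Big(\sum_{Q\subset B(x,3R)}\gamma_Q^r\Big)^{1/r}
\le C\Big(s^{-n}\int_{B(x,3R)}G^r\,dy\Big)^{1/r}
\le C\Big(\frac Rs\Big)^{n/r}M_rG(x). \]

To prove (3), let $y\in B(x,R)$ be such that $G_s(y)>0$.
By~\eqref{eq:layered}, $G_s(y)\le3t_j$ for some $j$ with $y\in B_j$ and
$r_j\ge s$. For this $j$ we have $1+|x-x_j|/r_j\le3R/s$, and so
$G_s(y)\le3(3R/s)^\tau U_\tau(x)$.
\end{proof}

\subsection{Construction of the atoms}

We use a telescoping reproducing formula, following
Calder\'on~\cite{Ca} and Dekel, Kerkyacharian, Kyriazis and
Petrushev~\cite{DKKP}. This avoids the density argument of~\cite{CW},
which uses $p_+<\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $F=\Mg f$, $\Omega_j=\{F>2^j\}$, and
$\mathcal J=\{j\in\Z:\Omega_j\ne\R^n\}$. The sets $\Omega_j$ are open and
$F$ is finite a.e. Either $\mathcal J=\Z$, or
$\mathcal J=\{j\ge j_0\}$ and $F>2^{j_0-1}$ everywhere. For
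$j\in\mathcal J$ and $k\in\Z$, let
\[ \delta_j(y)=\dist(y,\R^n\setminus\Omega_j),\qquad
E_{j,k}=\{y:\delta_j(y)\le3\cdot2^{-k}\}. \]
For fixed $k$, the sets $E_{j,k}$ increase to $\R^n$ as $j\to\infty$.

Fix $\phi\in C_c^\infty(B(0,1))$ with integral $1$ whose moments of orders
$1,\dots,d$ vanish. Define
\[ \phi^k=\phi_{2^{-k}},\quad\psi^k=\phi^{k+1}-\phi^k,\quad
u_k=f*\phi^k*\phi^k,\quad v_k=f*(\phi^{k+1}+\phi^k). \]
Then $u_{k+1}-u_k=\psi^k*v_k$, and $u_k\to f$ in $\Ss'$ as $k\to\infty$.
The function $\psi^k$ is supported in $B(0,2^{-k})$ and has vanishing
moments up to order $d$. By~\eqref{eq:cone},
\begin{equation}\label{eq:level}
|u_k(y)|+|u_{k+1}(y)|+|v_k(y)|\le C2^j
\qquad\text{if }\delta_j(y)\le4\cdot2^{-k}.
\end{equation}

\subsubsection*{The bounded parts}
For $K\ge1$ and $j\in\mathcal J$, let
\[ g_j^K=\sum_{|k|\le K}\psi^k*(v_k\chi_{E_{j,k}}). \]
We claim that $|g_j^K(x)|\le C2^j$ for all $x$. If $2^k\delta_j(x)\le2$,
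then $B(x,2^{-k})\subset E_{j,k}$, and the $k$th term equals
$u_{k+1}(x)-u_k(x)$. These values of $k$ are consecutive, so their sum
telescopes, and it is at most $C2^j$ in absolute value
by~\eqref{eq:level}. If $2^k\delta_j(x)>4$, the $k$th term vanishes. At
most one value of $k$ remains, and that term is also bounded by $C2^j$,
by~\eqref{eq:level}.

\subsubsection*{The atoms}
For each $j\in\mathcal J$, take a Whitney covering of $\Omega_j$. This
gives points $x_{j,i}\in\Omega_j$, numbers
$\ell_{j,i}=\delta_j(x_{j,i})$, and smooth functions $\eta_{j,i}\ge0$ such
that
\[ \sum_i\eta_{j,i}=\chi_{\Omega_j},\qquad
\supp\eta_{j,i}\subset B(x_{j,i},\ell_{j,i}/8),\qquad
|\nabla\eta_{j,i}|\le C/\ell_{j,i}, \]
and such that the balls $B_{j,i}=B(x_{j,i},\ell_{j,i}/2)$ satisfy
$\sum_i\chi_{B_{j,i}}\le C\chi_{\Omega_j}$. In particular,
\begin{equation}\label{eq:coeff}
\sum_{j,i}2^j\chi_{B_{j,i}}\le C\sum_j2^j\chi_{\Omega_j}\le CF.
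\end{equation}
Let $D_{j,k}=E_{j+1,k}\setminus E_{j,k}$, and define
\[ A_{j,i}^K=\sum_{|k|\le K}\psi^k*(\eta_{j,i}v_k\chi_{D_{j,k}}). \]
If $y\in D_{j,k}\cap\supp\eta_{j,i}$, then
$3\cdot2^{-k}<\delta_j(y)\le9\ell_{j,i}/8$. Hence only the terms with
$2^{-k}<3\ell_{j,i}/8$ contribute, and $A^K_{j,i}$ vanishes outside
$B_{j,i}$. It has vanishing moments up to order $d$ because each $\psi^k$
does. To estimate its size, write
\begin{multline*}
A^K_{j,i}(x)=\eta_{j,i}(x)\big(g^K_{j+1}(x)-g_j^K(x)\big)\\
+\sum_{|k|\le K}\int_{D_{j,k}}\psi^k(x-y)
\big(\eta_{j,i}(y)-\eta_{j,i}(x)\big)v_k(y)\,dy.
\end{multline*}
If the $k$th integrand is nonzero at $y$, then $\delta_j(x)$ and
$\delta_j(y)$ both exceed $2\cdot2^{-k}$, and one of the two points lies
in $\supp\eta_{j,i}$. Hence $2^{-k}<\ell_{j,i}$. By~\eqref{eq:level} and
the gradient bound, the $k$th integral is at most
$C2^j2^{-k}/\ell_{j,i}$ in absolute value. Summing over $k$, we get
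$|A^K_{j,i}|\le C_02^j$. Thus $A^K_{j,i}$ is $C_02^j$ times a unit atom on
$B_{j,i}$, where $C_0$ does not depend on $K$.

For each $m\in\mathcal J$ we have
$1=\chi_{E_{m,k}}+\sum_{j\ge m}\sum_i\eta_{j,i}\chi_{D_{j,k}}$. Since
$v_k$ is continuous, dominated convergence gives
\begin{equation}\label{eq:identity}
u_{K+1}=u_{-K}+g_m^K+\sum_{j\ge m}\sum_iA^K_{j,i},
\end{equation}
both pointwise and against test functions in $C_c^\infty$.

\subsubsection*{Passage to the limit}
By a diagonal argument there is a sequence $K\to\infty$ along which every
$A^K_{j,i}$ converges weak$^*$ in $L^\infty$. The limit $A_{j,i}$ is again
$C_02^j$ times a unit atom on $B_{j,i}$. Fix $\varphi\in C_c^\infty$.
By~\eqref{eq:coeff} and~\eqref{eq:absolute},
\[ \sum_{j,i}\sup_K|\langle A^K_{j,i},\varphi\rangle|<\infty, \]
so we may pass to the limit term by term in~\eqref{eq:identity}.
By~\eqref{eq:level}, $|u_{-K}|\le C2^m$ on $\supp\varphi$ when $K$ is
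large. Therefore,
\[ \Big|\Big\langle f-\sum_{j\ge m}\sum_iA_{j,i},\varphi\Big\rangle\Big|
\le C2^m\|\varphi\|_1. \]
If $\mathcal J=\Z$, we let $m\to-\infty$ and the proof is complete.
Otherwise we take $m=j_0$ and get $f=h+\sum_{j,i}A_{j,i}$, where
$\|h\|_\infty\le C2^{j_0}\le C\inf F$.

\subsubsection*{The remainder}
It is now enough to write an arbitrary $h\in L^\infty$ as $\sum t_kb_k$
with $\sum t_k\chi_{B_k}\le C\|h\|_\infty$. We correct the moments on
successive annuli, as in the molecular theory of Taibleson and
Weiss~\cite{TW}. After splitting $h$ into $C(n)$ pieces, we may assume that
it vanishes outside a fixed cone $\Gamma$ of positive measure whose
directions lie within distance $1/8$ of a unit vector $e$. Let
$S_k=\Gamma\cap\{2^k\le|x|<2^{k+1}\}$ and $B_k=B(\frac542^ke,2^k)$. Then
$S_{k-1}\cup S_k\subset B_k$, and the balls $B_k$, $k\in\Z$, have bounded
overlap. Let $\pi_k$ be the polynomial of degree at most $d$ for which
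\[ h_k=h\chi_{B(0,2^k)}-\pi_k\chi_{S_k} \]
has vanishing moments up to order $d$. Rescaling to $k=0$, we see that
$|h_k|\le C\|h\|_\infty$. Moreover, $h_k\to h$ a.e.\ as $k\to\infty$, and
$h_k\to0$ a.e.\ as $k\to-\infty$. Hence $h=\sum_k(h_k-h_{k-1})$ in $\Ss'$,
and $h_k-h_{k-1}$ is $C\|h\|_\infty$ times a unit atom on $B_k$.
\end{proof}

\subsection{Finite atomic decompositions}

The same construction extends the theorem of Meda, Sj\"ogren and
Vallarino~\cite{MSV} on continuous atoms to all doubling exponents. We
follow the outline of their argument.

\begin{theorem}\label{thm:finite}
Let $\pp\in\D$ and let $d$ be admissible. If $f$ is continuous, has
compact support, and has vanishing moments up to order $d$,
then~\eqref{eq:intro-atoms} holds with the infimum restricted to finite
sums of continuous $(\pp,\infty)$ atoms of order $d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:atoms}, it suffices to find a finite decomposition
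with $\sum t_j\chi_{B_j}\le C\Mg f$. Suppose that $f\ne0$ and
$\supp f\subset B(0,R)$. Let $\mu=\inf_{B(0,4R)}\Mg f$, which is positive
by~\eqref{eq:cone}. The function $F=\mathcal M_{N+n}f\le\Mg f$ is bounded.

Fix $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. If
$|x|\ge4R$, $\Psi\in\Ss_{N+n}$ and $t>0$, then
$\varphi(y)=\zeta(y/R)\Psi_t(x-y)$ satisfies
$|\partial^\beta\varphi|\le CR^{-n-|\beta|}$ for $|\beta|\le N$. Hence for
each $z\in B(0,4R)$ we can write $\varphi=C\Theta_R(z-\cdot)$ with
$\Theta\in\Ss_N$. Since $f*\Psi_t(x)=\langle f,\varphi\rangle$, it follows
that $F(x)\le C_1\mu$. Choose $m$ with $C_1\mu\le2^m<2C_1\mu$.

Carry out the construction in the proof of Lemma~\ref{lem:decomp} with
this $F$. Then $\Omega_m\subset B(0,4R)$, and $\Omega_j$ is empty for
large $j$. Moreover, $A^K_{j,i}=0$ unless $\ell_{j,i}>2^{-K}$. Therefore
the sum in~\eqref{eq:identity} has finitely many nonzero terms, and they
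are continuous. Take $K$ so large that $2^K\ge R$ and
$\|f-u_{K+1}\|_\infty\le\mu$. Then
\[ h=f-\sum_{j\ge m}\sum_iA^K_{j,i}=(f-u_{K+1})+u_{-K}+g^K_m \]
is bounded by $C\mu$; here we use~\eqref{eq:level} and $\delta_m\le4R$. By
the first expression, $h$ is continuous, vanishes outside $B(0,4R)$, and
has vanishing moments up to order $d$. Since
$\mu\chi_{B(0,4R)}\le\Mg f$, inequality~\eqref{eq:coeff} completes the
proof.
\end{proof}

\section{Necessity of the doubling condition}\label{sec:nec}

To finish the proofs of Theorems~\ref{thm:max} and~\ref{thm:atoms} we need
sums of atoms in which no term is cancelled by the others. We choose the
signs as in Bang's solution of the plank problem~\cite{Ba}.

\begin{lemma}\label{lem:bang}
Given $N$, $d$ and a finite family $\{(t_j,B_j)\}$, there exist smooth
unit atoms $b_j$ of order $d$ on $B_j$ such that $f=\sum_jt_jb_j$
satisfies
\[ \Mg f(x)\ge c(n,N,d)\,U_{n+N}(x),\qquad x\in\R^n. \]
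\end{lemma}

\begin{proof}
Fix a real, nonzero unit atom $\varphi\in C_c^\infty(B(0,1))$ of order
$d$, and let $\varphi_j(y)=\varphi((y-x_j)/r_j)$. Choose
$b_j=\pm\varphi_j$ so that $\|f\|_2$ is as large as possible. Then
$\|f-2t_jb_j\|_2\le\|f\|_2$ for every $j$; that is,
\[ \int fb_j\,dy\ge t_j\|b_j\|_2^2=t_jr_j^n\|\varphi\|_2^2. \]
Given $x$ and $j$, let $t=r_j+|x-x_j|$ and
$\Psi(z)=c(r_j/t)^Nb_j(x-tz)$. This function is supported in $B(0,1)$, and
it belongs to $\Ss_N$ if $c=c(n,N,d)$ is small. Hence
\[ \Mg f(x)\ge|f*\Psi_t(x)|=c\Big(\frac{r_j}t\Big)^Nt^{-n}\int fb_j\,dy
\ge c\|\varphi\|_2^2\,t_j\Big(\frac{r_j}t\Big)^{n+N}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}: necessity]
By Lemma~\ref{lem:select}, to prove that $\pp\in\D$ it suffices to show
that every layered family satisfies
\begin{equation}\label{eq:goal}
\Big\|\sup_jt_j\chi_{4B_j}\Big\|_\pp\le
C\Big\|\sup_jt_j\chi_{B_j}\Big\|_\pp.
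\end{equation}
Let $f$ be given by Lemma~\ref{lem:bang}. Then
$\sup t_j\chi_{4B_j}\le5^{n+N}U_{n+N}\le C\Mg f$.
By~\eqref{eq:synthesis} and~\eqref{eq:layered},
$\|\Mg f\|_\pp\le C\|\sup t_j\chi_{B_j}\|_\pp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}: necessity]
Condition (2) remains true if we increase $N$, so we may assume that
$T=n+N>n/\nu$. Then $U_T\in\Lp$ for every finite family.

Fix a layered family, and let $f$ be given by Lemma~\ref{lem:bang} with
$d=T+1$. Let $N'=n+d+1$. By~\eqref{eq:cone} and Lemmas~\ref{lem:sum}
and~\ref{lem:Gstar}(3),
\[ \Mr f\le C\mathcal M_{N'}f\le CU_{T+1}. \]
Condition (2) therefore gives $\|U_T\|_\pp\le C_1\|U_{T+1}\|_\pp$, where
$C_1$ does not depend on the family. On the other hand, for every
$R\ge1$,
\[ U_{T+1}\le\sup_jt_j\chi_{RB_j}+R^{-1}U_T. \]
Fix $R$ so large that $(C_1/R)^\nu\le1/2$. Since $\|U_T\|_\pp<\infty$, we
can absorb the last term to get
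$\|U_T\|_\pp\le C\|\sup t_j\chi_{RB_j}\|_\pp$. But
$\sup t_j\chi_{4RB_j}\le(1+4R)^TU_T$, so every layered family satisfies
\[ \Big\|\sup_jt_j\chi_{4RB_j}\Big\|_\pp\le
C\Big\|\sup_jt_j\chi_{RB_j}\Big\|_\pp. \]
If $\{(t_j,B_j)\}$ is layered, then so is $\{(t_j,R^{-1}B_j)\}$. Applying
the last inequality to this family, we get~\eqref{eq:goal}.
\end{proof}

\subsection{General function spaces}

A ball quasi-Banach function space~\cite{SHYY} is a quasi-Banach space $X$
of measurable functions on $\R^n$ that has the properties in
Lemma~\ref{lem:basic}(1) and contains the characteristic function of every
ball.

\begin{theorem}\label{thm:lattice}
Let $X$ be a ball quasi-Banach function space that contains
$(1+|x|)^{-T}$ for some $T$, and let $\Phi\in\Ss$, $\int\Phi\,dx\ne0$. The
following are equivalent:
\begin{enumerate}
\item \eqref{eq:D} holds with $\|\cdot\|_X$ in place of $\|\cdot\|_\pp$;
\item for some $N$, $\|\Mg f\|_X\approx\|\Mr f\|_X$ for all $f\in\Ss'$;
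\item for some $N$ and $d$,
$\|\Mg f\|_X\approx\inf\|\sum_jt_j\chi_{B_j}\|_X$ for all $f\in\Ss'$,
where the infimum is over all decompositions $f=\sum_jt_jb_j$ in $\Ss'$
into unit atoms of order $d$.
\end{enumerate}
In this case \textup{(2)} and \textup{(3)} hold for all $N\ge N_0(n,T_0)$
and $d\ge\lfloor T_0\rfloor$.
\end{theorem}

\begin{proof}
By the Aoki--Rolewicz theorem and monotone convergence, there exists
$\nu>0$ such that $\|\sum_k|f_k|\|_X^\nu\le4\sum_k\|f_k\|_X^\nu$. Thus $X$
has properties (1)--(3) of Lemma~\ref{lem:basic}, with a constant in (2)
and with all sufficiently large $T$ in (3). In the proofs of
Theorems~\ref{thm:max} and~\ref{thm:atoms} we used other properties of
$\Lp$ only for the Poisson maximal function and for norm convergence,
neither of which is asserted here. The proofs therefore apply once we
enlarge $N$ and $R$ in the last argument.
\end{proof}

\section{Doubling exponents}\label{sec:exponents}

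Throughout this section $0<p_-\le p_+<\infty$. Let $c_p=c(p_-)$. If we
take $s=p(x)$ in~\eqref{eq:layered} and integrate, we see that every
layered family satisfies
\begin{equation}\label{eq:modular}
\rho\Big(\sup_jt_j\chi_{B_j}\Big)\le\sum_j\rho(t_j\chi_{B_j})\le
c_p\,\rho\Big(\sup_jt_j\chi_{B_j}\Big).
\end{equation}
The first inequality holds for all families.

\subsection{An integral test}

Given $K>1$, call a pair $(t,B)$ \emph{$K$-exceptional} if
\[ \int_Bt^{p(x)}\,dx\le1\qquad\text{and}\qquad
\int_{4B}t^{p(x)}\,dx>K\int_Bt^{p(x)}\,dx. \]
Let $H_K$ be the supremum of $t\chi_{4B}$ over all such pairs, with
$H_K=0$ if there are none. This function is lower semicontinuous.

\begin{theorem}\label{thm:test}
We have $\pp\in\D$ if and only if
$\int_{\R^n}H_K(x)^{p(x)}\,dx<\infty$ for some $K$.
\end{theorem}

The packing argument for exceptional pairs is modeled on one of
Diening~\cite{Di}; see also~\cite[Section~3]{Le1}. Lerner~\cite{Le2} has
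recently given a different integral test, for the boundedness of $M$.

\begin{proof}
Suppose $\rho(H_K)<\infty$, and take a layered family with
$\|\sup t_j\chi_{B_j}\|_\pp=1$. Then $\rho(t_j\chi_{B_j})\le1$ for every
$j$. If we treat the exceptional pairs separately, then
by~\eqref{eq:modular},
\[ \rho\Big(\sup_jt_j\chi_{4B_j}\Big)\le
\rho(H_K)+K\sum_j\rho(t_j\chi_{B_j})\le\rho(H_K)+Kc_p. \]
This gives~\eqref{eq:goal}, and so $\pp\in\D$.

Conversely, let $\pp\in\D$, $C_0=C_D^{2p_+}$ and $K=C_0(c_p+C_0)$.
By~\eqref{eq:D}, every $K$-exceptional pair satisfies
$\rho(t\chi_{4B})\le C_0$. Take a finite family $\{(t_j,B_j)\}_{j\in I}$
of such pairs, and apply Lemma~\ref{lem:select} to $\{(t_j,4B_j)\}$ to get
$J\subset I$. We claim that $\sum_{j\in J}\rho(t_j\chi_{4B_j})\le c_p$. If
not, there is $J'\subset J$ such that
\[ c_p<\sum_{j\in J'}\rho(t_j\chi_{4B_j})\le c_p+C_0. \]
By~\eqref{eq:modular}, $\|\sup_{J'}t_j\chi_{4B_j}\|_\pp>1$. Since the
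pairs are exceptional,
$\rho(\sup_{J'}t_j\chi_{B_j})\le(c_p+C_0)/K=1/C_0$, and so
$\|\sup_{J'}t_j\chi_{B_j}\|_\pp\le C_D^{-2}$. This
contradicts~\eqref{eq:D} and proves the claim. Consequently,
\[ \Big\|\sup_{j\in I}t_j\chi_{4B_j}\Big\|_\pp\le
2\Big\|\sup_{j\in J}t_j\chi_{12B_j}\Big\|_\pp\le2C_D^2c_p^{1/\nu}. \]
By Lindel\"of's theorem and monotone convergence, $\|H_K\|_\pp$ has the
same bound. Since $p_+<\infty$, we get $\rho(H_K)<\infty$.
\end{proof}

\subsection{Exponents outside $\MP$}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$.

\begin{prop}\label{prop:dyadic}
Suppose that there are constants $p_\infty$ and $C$ such that for almost
every $x$, all integers $m\ge1$, and $1\le i\le n$,
\begin{equation}\label{eq:dyadic}
|p(x+2^{-m}e_i)-p(x)|\le\frac Cm,\qquad
|p(x)-p_\infty|\le\frac C{\log(e+|x|)}.
\end{equation}
Then $\pp\in\D$.
\end{prop}

\begin{proof}
Take a layered family with $\|\sup t_j\chi_{B_j}\|_\pp=1$. To
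prove~\eqref{eq:goal} it suffices to bound $\rho(\sup t_j\chi_{4B_j})$,
and we may consider the indices with $t_j\ge1$ and $t_j<1$ separately.

If $t_j\ge1$, then $t_j^{p_-}|B_j|\le\rho(t_j\chi_{B_j})\le1$. Let $m\ge1$
be the least integer such that $B_j$ contains a cube $Q$ of side $2^{-m}$
with sides parallel to the axes. Since $|B_j|\le1$, we have
$r_j\approx2^{-m}$, and so $\log t_j\le Cm$. The ball $4B_j$ is covered by
the cubes $Q+2^{-m}z$ with $z\in\Z^n$, $|z|\le C(n)$. For such $z$,
\eqref{eq:dyadic} gives $t_j^{p(x+2^{-m}z)}\le Ct_j^{p(x)}$. Hence
$\rho(t_j\chi_{4B_j})\le C\rho(t_j\chi_{B_j})$, and by~\eqref{eq:modular}
the sum of these terms is bounded.

For the other indices we use a standard consequence of the decay
condition: if $0\le g\le1$, then
\begin{equation}\label{eq:decay}
\rho(g)\le C+C\int g^{p_\infty}\,dx,\qquad
\int g^{p_\infty}\,dx\le C+C\rho(g).
\end{equation}
Indeed, $g(x)^{p(x)}\approx g(x)^{p_\infty}$ where
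$g(x)\ge(e+|x|)^{-(n+1)/p_-}$, and elsewhere both are at most
$(e+|x|)^{-n-1}$. Let $g=\sup_{t_j<1}t_j\chi_{B_j}$. By~\eqref{eq:decay}
and~\eqref{eq:layered},
\[ \rho\Big(\sup_{t_j<1}t_j\chi_{4B_j}\Big)
\le C+C\sum_{t_j<1}t_j^{p_\infty}|B_j|
\le C+C\int g^{p_\infty}\,dx\le C+C\rho(g)\le C.\qedhere \]
\end{proof}

Our example is suggested by Riesz products, and by the existence of
doubling weights that are not in $A_\infty$ (Fefferman and
Muckenhoupt~\cite{FM}).

\begin{theorem}\label{thm:example}
Let $0<5\theta<p_\infty<\infty$, and let $\zeta$ be a Lipschitz function
of compact support such that $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]^n$.
Then the continuous exponent
\[ p(x)=p_\infty+\theta\zeta(x)W(x_1),\qquad
W(s)=\sum_{k=1}^\infty k^{-5/4}\cos(2\pi2^ks), \]
belongs to $\D$, but $M_r$ is unbounded on $\Lp$ for every $r>0$. In
particular, $\pp\notin\MP$.
\end{theorem}

\begin{proof}
Since $|W|\le5$, we have $0<p_-\le p_+<\infty$. Write $W=W_m+V_m$, where
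$W_m$ is the sum of the terms with $k<m$. Then
$|W_m'|\le C2^mm^{-5/4}$, and $V_m$ has period $2^{-m}$. Hence
$|W(s+2^{-m})-W(s)|\le Cm^{-5/4}$. Therefore~\eqref{eq:dyadic} holds, and
$\pp\in\D$.

Give $[0,2^{-m}]$ the normalized Lebesgue measure. On this interval $V_m$
is a lacunary series with mean zero, and $\|V_m\|_2\approx m^{-3/4}$. The
$L^1$ and $L^2$ norms of a lacunary series are
comparable~\cite[Chapter~V, \S8]{Zy}, so the positive and negative parts
of $V_m$ both have integral at least $c\|V_m\|_2$. By the Cauchy--Schwarz
inequality, each of the two sets $\{\pm V_m\ge\frac c2\|V_m\|_2\}$ has
measure at least $c^2/4$.

Let $Q=[0,2^{-m}]^n$ and
$\bar p=p_\infty+\theta W_m(0)\in[p_\infty,2p_\infty]$. On $Q$ we have
$|p(x)-\bar p-\theta V_m(x_1)|\le Cm^{-5/4}$. Thus for large $m$ there are
sets $E_\pm\subset Q$ with $|E_\pm|\ge c|Q|$ on which
$\pm(p(x)-\bar p)\ge cm^{-3/4}$. Let $t=|Q|^{-1/\bar p}=2^{mn/\bar p}$.
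Then
\[ \rho(t\chi_{E_-})\le1,\qquad
\rho(t\chi_{E_+})\ge c\,t^{cm^{-3/4}}\ge c\,2^{c'm^{1/4}}. \]
Hence $\|\chi_{E_+}\|_\pp/\|\chi_{E_-}\|_\pp\to\infty$ as $m\to\infty$.
But $\chi_{E_+}\le c^{-1/r}M_r\chi_{E_-}$, so $M_r$ is unbounded.
\end{proof}

\section{$(\pp,q)$ atoms and singular integrals}\label{sec:sio}

We now show that the remaining results of~\cite{CW} do not extend beyond
$\MP$. Let $R_1,\dots,R_n$ be the Riesz transforms.

\begin{theorem}\label{thm:converse}
Given $\pp\in\D$ and $N\ge N_0$, the following are equivalent:
\begin{enumerate}
\item $\pp\in\MP$;
\item for some $1<q<\infty$ and some $d$, \eqref{eq:synthesis} holds for
all finite sums of $(\pp,q)$ atoms of order $d$;
\item for some $d$, $\|R_if\|_\pp\le C\|f\|_{\Hp}$ for $1\le i\le n$ and
all finite linear combinations $f$ of $(\pp,\infty)$ atoms of order $d$;
\item the same holds with $\|R_if\|_{\Hp}$ in place of $\|R_if\|_\pp$.
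\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:atoms}, the inequality in (2), for any $N$, already
implies that $\pp\in\D$. Hence it characterizes $\MP$ among all exponents
in $\E$.
\end{remark}

That (1) implies the other conditions is due to Cruz-Uribe and
Wang~\cite[Theorems~7.1, 8.3 and~8.4]{CW}. Since $|g|\le C\Mg g$ a.e.\ for
$g\in L^2$, (4) implies (3). The theorem therefore follows from the next
two lemmas.

\begin{lemma}\label{lem:small}
Let $\pp\in\D$ satisfy \textup{(2)} or \textup{(3)}. Then for every
$\eta>0$ there exists $\epsilon>0$ such that
\begin{equation}\label{eq:small}
\Big\|\sup_jt_j\chi_{E_j}\Big\|_\pp\le
\eta\Big\|\sup_jt_j\chi_{B_j}\Big\|_\pp
\end{equation}
whenever $\{(t_j,3B_j)\}$ is layered, $E_j\subset B_j$, and
$|E_j|\le\epsilon|B_j|$.
\end{lemma}

\begin{lemma}\label{lem:MP}
If $\pp\in\D$ satisfies the conclusion of Lemma~\ref{lem:small}, then
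$\pp\in\MP$.
\end{lemma}

To prove Lemma~\ref{lem:small} we need atoms whose Riesz transforms are
large on a given small set.

\begin{lemma}\label{lem:riesz}
Given $d$ and $A>0$, there exists $\epsilon>0$ with the following
property. If $B$ is a ball, $E\subset B$ and $|E|\le\epsilon|B|$, then
there are unit atoms $b^1,\dots,b^n$ of order $d$ on $3B$ such that
$\max_i|R_ib^i|\ge A$ a.e.\ on $E$.
\end{lemma}

\begin{proof}
We may assume that $B=B(0,1)$, $|E|>0$ and $\epsilon<1$. All constants
below depend only on $n$ and $d$. Let $g=\log^+(M\chi_E/\epsilon)$. Then
$g=\log(1/\epsilon)$ a.e.\ on $E$, and $0\le g(x)\le C$ for $|x|\ge3/2$.
By a theorem of Coifman and Rochberg~\cite{CR},
$\|\log M\chi_E\|_{BMO}\le C$, and so $\|g\|_{BMO}\le C$. By the
Fefferman--Stein decomposition of $BMO$~\cite{FS}, there are functions
with $\|h_i\|_\infty\le C$ such that $g=h_0+\sum_{i=1}^nR_ih_i$ modulo
constants. By the smoothness of the Riesz kernels,
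$R_i(h_i\chi_{\R^n\setminus3B})$ differs from a constant by at most $C$ on
$2B$.

Fix functions $\varphi_\alpha\in C_c^\infty(B)$ such that
$\int\varphi_\alpha x^\beta\,dx=\delta_{\alpha\beta}$ for
$|\alpha|,|\beta|\le d$, and let
\[ \tilde b^i=h_i\chi_{3B}-\sum_{|\alpha|\le d}
\Big(\int_{3B}h_i(y)y^\alpha\,dy\Big)\varphi_\alpha. \]
Then $\tilde b^i=Cb^i$, where $b^i$ is a unit atom on $3B$. The functions
$R_i\varphi_\alpha$ are bounded, so there is a number $\gamma$ such that
\[ \Big|g-\gamma-\sum_{i=1}^nR_i\tilde b^i\Big|\le C
\qquad\text{a.e.\ on }2B. \]
If we average over $\{3/2<|x|<2\}$ and use the boundedness of $R_i$ on
$L^2$, we get $|\gamma|\le C$. Hence
$|\sum_iR_i\tilde b^i|\ge\log(1/\epsilon)-C$ a.e.\ on $E$, and it remains
to take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We may assume that $\|\sup t_j\chi_{B_j}\|_\pp=1$. By~\eqref{eq:layered}
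and~\eqref{eq:D}, $\|\sum t_j\chi_{3B_j}\|_\pp\le3C_D^2$.

Suppose first that (2) holds. Apply Lyapunov's convexity theorem to the
finitely many measures $x^\alpha\chi_{E_j}\,dx$, $|\alpha|\le d$. We get a
measurable function $\sigma$ with values $\pm1$ such that
$\int_{E_j}\sigma x^\alpha\,dx=0$ for all $j$ and $|\alpha|\le d$. Then
$\epsilon^{-1/q}\sigma\chi_{E_j}/\|\chi_{B_j}\|_\pp$ is a $(\pp,q)$ atom
on $B_j$. Let $f=\epsilon^{-1/q}\sigma\sum_jt_j\chi_{E_j}$. By (2),
\[ \epsilon^{-1/q}\Big\|\sup_jt_j\chi_{E_j}\Big\|_\pp\le\|f\|_\pp
\le C\|\Mg f\|_\pp\le C. \]
This gives~\eqref{eq:small} when $\epsilon$ is small.

Now suppose that (3) holds. We may increase $d$ until it is admissible.
Given $A$, take $\epsilon$ from Lemma~\ref{lem:riesz}, and let $b_j^i$ be
the atoms associated with $E_j\subset B_j$. By (3) and
Theorem~\ref{thm:atoms}, there is a constant $C_1$, independent of $A$ and
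of the family, such that for every $i$ and every choice of signs
$\sigma_j$,
\[ \rho\Big(C_1^{-1}\sum_j\sigma_jt_jR_ib_j^i\Big)\le1. \]
For any numbers $z_j$, at least half of the choices of signs satisfy
$|\sum\sigma_jz_j|\ge\max|z_j|$. If we average over the signs, we
therefore get $\rho(C_1^{-1}\max_jt_j|R_ib^i_j|)\le2$. Summing over $i$
gives $\rho(AC_1^{-1}\sup_jt_j\chi_{E_j})\le2n$.
Thus~\eqref{eq:small} holds with $\eta=(2n)^{1/\nu}C_1/A$, and $A$ is
arbitrary.
\end{proof}

Inequality~\eqref{eq:small} is a form of the condition
$\mathcal A_\infty$ of~\cite{Di,Le1}. The passage from such a condition to
$M_r$ through a median maximal operator is in the spirit of Lerner and
P\'erez~\cite{LP}; see also~\cite{Le1}. We give a direct argument, since
we do not yet know that $p_+<\infty$.

\begin{proof}[Proof of Lemma~\ref{lem:MP}]
Let $\epsilon_0<1$ correspond to $\eta=2^{-1/\nu}$. By
Lemma~\ref{lem:basic}(2), if $\{(t_j,3B_j)\}$ is layered,
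$F_j\subset B_j$, and $|B_j\setminus F_j|\le\epsilon_0|B_j|$, then
\begin{equation}\label{eq:large}
\Big\|\sup_jt_j\chi_{B_j}\Big\|_\pp\le
2^{1/\nu}\Big\|\sup_jt_j\chi_{F_j}\Big\|_\pp.
\end{equation}

We first show that $p_+<\infty$. Let $\epsilon$ correspond to
$\eta=2^{-1-1/\nu}$, and fix an integer $m\ge1/\epsilon$ and a number
$s$ so large that $m^{1/s}<2$. Suppose that $\{p>s\}$ has positive
measure. By the Lebesgue density theorem there is a ball $B$ such that
$F=B\cap\{p>s\}$ satisfies $|B\setminus F|\le\epsilon_0|B|$. Split $F$
into $m$ sets $E_i$ of equal measure. By~\eqref{eq:small}
and~\eqref{eq:large}, applied to the single ball $B$,
\[ \lambda=\max_i\|\chi_{E_i}\|_\pp\le\eta\|\chi_B\|_\pp
\le\tfrac12\|\chi_F\|_\pp. \]
But $\rho(\chi_F/(m^{1/s}\lambda))\le m^{-1}\sum_i\rho(\chi_{E_i}/\lambda)
\le1$, so $\|\chi_F\|_\pp<2\lambda$. This is a contradiction, and so
$p_+\le s$.

We next remove the restriction to layered families. Given finitely many
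cubes $Q_j$, let $B_j$ be their inscribed balls. Apply
Lemma~\ref{lem:select} to $\{(t_j,3B_j)\}$, then~\eqref{eq:D}, and
then~\eqref{eq:large}. We get constants $0<\theta<1$ and $C_1\ge1$ such
that
\begin{equation}\label{eq:cubes}
\Big\|\sup_jt_j\chi_{3Q_j}\Big\|_\pp\le
C_1\Big\|\sup_jt_j\chi_{F_j}\Big\|_\pp
\qquad\text{if }F_j\subset Q_j,\ |F_j|>\theta|Q_j|.
\end{equation}
By monotone convergence this holds for countable families. Here and below,
$3Q$ is taken to be open.

Given a measurable set $F$, let $F^{(1)}$ be the union of the cubes $3Q$,
where $Q$ is dyadic and $|F\cap Q|>\theta|Q|$. Let
$F^{(k+1)}=(F^{(k)})^{(1)}$. We claim that for every dyadic cube $Q$ and
$k\ge1$,
\begin{equation}\label{eq:growth}
|F\cap Q|>\theta^k|Q|\quad\Longrightarrow\quad3Q\subset F^{(k)}.
\end{equation}
This is the covering argument of Krylov and Safonov. The case $k=1$ is the
definition, so by induction it suffices to show that
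$|F^{(1)}\cap Q|>\theta^{k-1}|Q|$ when $k\ge2$. This is clear if
$|F\cap Q|>\theta|Q|$. Otherwise, consider the maximal dyadic subcubes of
$Q$ in which $F$ has density greater than $\theta$. Up to null sets, their
parents cover $F\cap Q$ and lie in $F^{(1)}\cap Q$, and $F$ has density at
most $\theta$ in each parent. Summing over the maximal parents, we get
$|F\cap Q|\le\theta|F^{(1)}\cap Q|$, as required.

For $g\ge0$ define
\[ Sg=\sup\big\{t\chi_{3Q}:t>0\text{ rational},\ Q\text{ dyadic},\
|Q\cap\{g>t\}|>\theta|Q|\big\}, \]
where an empty supremum is $0$. By~\eqref{eq:cubes},
$\|Sg\|_\pp\le C_1\|g\|_\pp$. For each $t\ge0$ we have
$\{g>t\}^{(1)}\subset\{Sg>t\}$, and hence
$\{g>t\}^{(k)}\subset\{S^kg>t\}$. If $Q$ is dyadic and $x\in3Q$, then
taking $t=S^kg(x)$, we deduce from~\eqref{eq:growth} that
\[ |Q\cap\{g>S^kg(x)\}|\le\theta^k|Q|,\qquad k\ge1. \]
Therefore $|Q|^{-1}\int_Qg^r\,dy\le\sum_{k\ge1}\theta^{k-1}S^kg(x)^r$ for
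every $r>0$. A cube of side $\ell$ containing $x$ is covered by at most
$2^n$ dyadic cubes $Q$ with side in $(\ell,2\ell]$ and $x\in3Q$. Hence
\[ M(g^r)\le4^n\sum_{k\ge1}\theta^{k-1}(S^kg)^r. \]
Fix $0<r<\nu$ such that $\theta C_1^r<1$. Since $\|\cdot\|_{\pp/r}$ is a
norm,
\[ \|M_rg\|_\pp^r=\|M(g^r)\|_{\pp/r}\le
4^n\sum_{k\ge1}\theta^{k-1}C_1^{kr}\|g\|_\pp^r\le C\|g\|_\pp^r. \]
Thus $\pp\in\MP$.
\end{proof}

\end{document}
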